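# The minimax rate of agnostic learning in every convex class, up to one logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecué and Mendelson bounded the excess risk in a convex subgaussian class by two Gaussian fixed points. We prove a smaller bound under fourth-moment assumptions. With $N$ observations, Gaussian averages need only be taken over subsets of at most $e^N$ points, and the noise-free fixed point can be replaced by a local entropy radius. The new bound is minimax optimal for every convex class and every noise level, up to a constant factor in the sample size and one logarithm in one term. The logarithm disappears in dimension $O(N)$ and under polynomial entropy with exponent $p\ne2$. In general it is necessary, up to a factor $\log\log N$. As a by-product, we prove a conjecture of Kunsch and Wnuk on randomized approximation.

## 1. Setting and earlier work

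Let $F\subset L_2(\mu)$ be separable, closed and convex, with diameter $\Delta\in(0,\infty]$. Unlabelled norms, inner products, balls and diameters refer to $L_2(\mu)$. For a law of $(X,Y)$, let $f^*$ minimize the risk in $F$, and put
$$\mathcal E(f)=\mathbb E(Y-f(X))^2-\mathbb E(Y-f^*(X))^2 .$$
As in [LM], a *procedure* maps $N$ independent copies of $(X,Y)$ to an element $\hat f$ of $F$. We allow randomization. Fix $L\ge1$ and $\sigma\ge0$, and consider two models.

**(SG) Subgaussian model.** Assume $\|h\|_{\psi_2}\le L\|h\|$ on $F-F$. A law is admissible if $X\sim\mu$ and $\|Y-f^*(X)\|_{\psi_2}\le\sigma$. This is the setting of [LM, Theorem A].

**(HT) Heavy tails and unknown design.** Assume $\|h\|_{L_4(\mu)}\le L\|h\|$ on $F-F$. A law is admissible if $\|Y-f^*(X)\|_{L_4}\le\sigma$ and
$$L^{-1}\|h\|\le\|h(X)\|_{L_2}\le\|h(X)\|_{L_4}\le L\|h\|\qquad(h\in F-F).$$
Thus the learner knows the $L_2$ metric only up to a constant factor, as in [BM].

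In either model, $\mathcal M=\mathcal M_N(\sigma,\delta)$ denotes the infimum of those $\varepsilon$ for which some procedure satisfies $\Pr(\mathcal E(\hat f)\le\varepsilon)\ge1-\delta$ under every admissible law. Constants $c,C$, and those implicit in $\asymp$, depend only on $L$ unless stated otherwise.

Let $G$ be the isonormal Gaussian process on $L_2(\mu)$. Put $w(T)=\mathbb E\sup_{t\in T}G_t$, defined through finite subsets, and
$$\psi(s)=w\big((F-F)\cap B(0,s)\big),$$
$$s_N^*=\inf\{s>0:\sigma\psi(s)\le s^2\sqrt N\},\qquad r_N^*=\inf\{r>0:\psi(r)\le cr\sqrt N\}.$$

Theorem A of [LM] says that in (SG), empirical risk minimization (ERM) has excess risk at most $C\max\{s_N^*,r_N^*\}^2$ with probability at least $1-6\exp(-cN\min\{1,(s_N^*/\sigma)^2\})$. When $\sigma\ge Cr_N^*$, this is shown there to be optimal at that confidence level. The general rates at constant confidence and at low noise were left open. The best later results known to us are the following.

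- **Upper bounds.** Lugosi and Mendelson [LuM] treated heavy tails using Rademacher fixed points. Bartl and Mendelson [BM] obtained the bound $C\max\{s_N^*,r_N^*,\lambda^*\}^2$ under fourth-moment assumptions and approximate knowledge of the metric. Here $\lambda^*$ is a fixed point of the global entropy of $F$.
- **Well-specified targets.** For $Y=f(X)+W$ with $f\in F$, Mendelson [M] gave upper bounds by local entropy, with a small residual term involving $r_N^*$. He stated matching lower bounds, including at low noise, for centrally symmetric classes. See also [Ne, PN]. These upper bounds do not cover the general targets of Theorem A.
- **Agnostic lower bounds.** Rakhlin, Sridharan and Tsybakov [RST] obtained the rate $N^{-1/p}$ for bounded classes with empirical entropy $\epsilon^{-p}$, $p>2$, with lower bounds for particular classes. The lower bound in [LRS] lets the adversary choose the design. Yang and Yuan [YY, Proposition 2.1] showed that Gaussian width is the minimax regret of linear optimization with Gaussian data and an unrestricted mean.

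For a given class and design, these results can be far apart. For example, if the $L_2(\mu)$ entropy is of order $\epsilon^{-p}$ with $p>2$, then $\psi\equiv\infty$, so [LM] and [BM] give no upper bound. The local entropy lower bound is $N^{-2/(2+p)}$, which we show is not the right rate.

## 2. Results

Call a set $r$-separated if its points have pairwise distances at least $r$. Define
$$W_N(s)=\sup\{w(T):T\subset F,\ \operatorname{diam}T\le s,\ |T|\le e^N\},$$
$$\kappa(r)=\sup\{\log|T|:T\subset F\text{ is $r$-separated},\ \operatorname{diam}T\le8r\}.$$
With $u=\log(1/\delta)$, put
$$s_N=\sup\{s\ge0:\sigma W_N(s)\ge s^2\sqrt N\},\qquad q(k)=\inf\{r>0:\kappa(r)\le k\},$$
$$\beta=\min\Big\{\frac{\sigma^2u}{N},\ \sigma\Delta\sqrt{\frac uN}\Big\}.$$

**Theorem 1.** In both models, for every $F$, every $\sigma\ge0$ and $e^{-cN}\le\delta\le1/4$,
$$c\left(q(6N)^2+\frac{s_N^2}{\log(2+\min\{N,\sigma/s_N\})}+\beta\right)\ \le\ \mathcal M\ \le\ C\big(q(cN)^2+s_N^2+\beta\big).$$
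When $\sigma=0$, the fraction is read as $0$.

Since $W_N\le\psi$, we have $s_N\le s_N^*$. Sudakov's inequality gives $q(cN)\le r_N^*$ for a suitable constant in the definition of $r_N^*$. Thus the upper bound contains the rates of [LM] and [BM], and it removes $\lambda^*$. It can tend to zero when those rates are infinite.

The lower bound holds for each individual class with its given design $\mu$. Since $s_N^2+\beta\le3\sigma^2$, Theorem 1 also determines the low-noise rate up to a constant factor in $N$:
$$c\,q(6N)^2\le\mathcal M\le C\,q(cN)^2\qquad\text{if }\sigma\le q(6N).$$

**Theorem 2 (exact rates).**

(a) In (SG), with $\delta$ as in Theorem 1, suppose $F$ has dimension $d$. Then $\mathcal M\ge c\min\{1,N/d\}(s_N^*)^2$. If $d\le cN$, then $\mathcal M\asymp(s_N^*)^2+\beta$.

(b) In either model, suppose the logarithm of the $\epsilon$-packing number of $F$ is of order $\epsilon^{-p}$ as $\epsilon\to0$. Fix $\sigma>0$ and $\delta\le1/4$. As $N\to\infty$, with constants depending on $F,L,\sigma,\delta$,
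$$\mathcal M\asymp N^{-2/(2+p)}\quad(0<p<2),\qquad \mathcal M\asymp N^{-1/p}\quad(p>2).$$

By (a), the high-noise rate of Theorem A is optimal already at confidence $3/4$, for every convex subgaussian class of dimension $O(N)$. Sudakov's inequality need not be sharp for the class. In (b), the case $p<2$ is known and is included for comparison.

**Theorem 3 (the logarithm is needed).** For every large $N$, there is a convex class of linear functionals with standard Gaussian design such that, in (SG) with $\sigma=1$ and $\delta=1/4$,
$$\mathcal M\le C\,\frac{\log\log N}{\log N}\,s_N^2 .$$

Our noiseless lower bound holds in any normed space. Let $e(n)$ be the least worst-case expected $\ell_q^m$ error for recovering a vector in the unit ball of $\ell_p^m$ from $n$ randomized, non-adaptive linear measurements.

**Corollary 4.** For $1\le p<q\le\infty$ and $m\ge e^{25}n$, with an absolute constant $c>0$,
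$$e(n)\ge c\min\{1,\log(m/n)/n\}^{1/p-1/q}.$$

For $1\le p<2$ and $n\le m^\alpha$, $\alpha<1$, this matches the upper bound whose optimality is conjectured in [KW, Section 1].

**Scope.** We do not determine the exact order of $\mathcal M$ for every class. Theorems 2 and 3 show that it can lie near either end of the interval in Theorem 1. Our procedure is given the desired accuracy and confidence, and it is not computationally efficient.

ERM does not attain the upper bound. Take Gaussian design, $\sigma=0$ and the index set $[-1,1]\times\epsilon B_2^d$. Fix a large $N$ and let $d\to\infty$. With probability tending to one, the data are interpolated by class members $(\pm1,z_\pm)$, because the minimum-norm solutions satisfy $\|z_\pm\|=O_P(\sqrt{N/d})$. So ERM can have excess risk at least $1$, whereas $\kappa(4\epsilon)\le C$ and $\mathcal M\le C\epsilon^2$.

This example also shows that [LM, Theorem C], a lower bound by the diameter of the set of interpolants, is not correct as stated. Its proof lets the target depend on the sample. We do not use it.

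## 3. Preliminaries

The problem is invariant under translating $F$ and $Y$ by an element of $F$. Shrinking a set towards one of its points shows that $\kappa(r)$, $W_N(s)/s$ and $\psi(s)/s$ are non-increasing.

Let $H$ be the closed span of $F-F$. The span equals $\bigcup_{a>0}a(F-F)$, so the norm equivalences extend to $H$. To evaluate $h\in H$ at $X$, fix $h_n$ in the span with $\|h_n-h\|\le2^{-n}$. Then $h_n(X)$ converges almost surely under every admissible law.

We use standard facts about mutual information $I$ and relative entropy $\mathrm{KL}$ [PW]. We also use Dudley's entropy bound and the following facts [T].

- **Sudakov's inequality.** If $T$ is $\epsilon$-separated, then $w(T)\ge c\epsilon\sqrt{\log|T|}$.
- **Finite maxima.** We have $w(T)\le\operatorname{diam}(T)\sqrt{2\log|T|}$. Hence $W_N(s)\le s\sqrt{2N}$ and $s_N\le\sqrt2\,\sigma$.
- **Unions.** If $T=T_1\cup\dots\cup T_M$, Gaussian concentration gives
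$$w(T)\le\max_iw(T_i)+C\operatorname{diam}(T)\sqrt{\log M}.\tag{1}$$
- **Majorizing measures.** For finite $T$ there are maps $\pi_n:T\to T$ with $|\pi_0T|=1$, $|\pi_nT|\le2^{2^n}$ and $\pi_n=\mathrm{id}$ for large $n$, such that $\sum_n2^{n/2}\|t-\pi_nt\|\le Cw(T)$ for all $t\in T$.

The idea of the next lemma, chaining with robust mean estimators, is due to Bartl and Mendelson [BM].

**Lemma 5.** Let $T\subset L_2(\mu)$ be finite, let $(\xi_t)_{t\in T}$ be known functions of $(X,Y)$, and let $x\ge1$. There are statistics $(\hat m_t)_{t\in T}$ with the following property. Under any law for which $\|\xi_t-\xi_{t'}\|_{L_2}\le b\|t-t'\|$ on $T$, with probability at least $1-e^{-x}$,
$$\max_{t,t'}|\hat m_t-\hat m_{t'}-\mathbb E(\xi_t-\xi_{t'})|\le\frac{Cb}{\sqrt N}\big(w(T)+\sqrt x\operatorname{diam}T\big).$$
The statistics do not depend on $b$.

*Proof.* For each $k\ge1$ there is an estimator of $\mathbb E\xi$ with error at most $C\|\xi\|_{L_2}\sqrt{k/N}$ with probability $1-e^{-k}$. Use the median of $\lceil8k\rceil$ block means if $\lceil8k\rceil\le N$, and use $0$ otherwise.

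Let $n_0\ge1$ be least with $2^{n_0}\ge x$. Join $\pi_0t$ to $t$ by the link $(\pi_0t,\pi_{n_0}t)$ at level $n_0$ and the links $(\pi_{n-1}t,\pi_nt)$ at levels $n>n_0$. Estimate the mean increment of $\xi$ along each level-$n$ link with $k=2^{n+2}$. Let $\hat m_t$ be the sum of these estimates along the chain.

There are at most $2^{2^{n+1}}$ links at level $n$. So all estimates succeed except with probability $\sum_{n\ge n_0}e^{-2^{n+1}}\le e^{-x}$. The first link contributes an error of at most $Cb\sqrt{x/N}\operatorname{diam}T$, and the others together at most $Cb\,w(T)/\sqrt N$. ∎

## 4. The upper bound

Since $\|\cdot\|_{L_4}\le2\|\cdot\|_{\psi_2}$, and doubling $\sigma$ at most doubles $s_N$, it suffices to treat (HT). By convexity and Cauchy–Schwarz,
$$L^{-2}\|f-f^*\|^2\le\mathcal E(f)\le L^2\|f-f^*\|^2+2L\sigma\|f-f^*\|.\tag{2}$$

Let $c_0=c_0(L)\le1$ be small. The other constants in this section do not depend on $c_0$. Assume $1\le u\le c_0N$, so that $N\ge1/c_0$. Fix
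$$r>\max\{q(c_0N),\,s_N,\,\sqrt\beta\}.$$
We construct a procedure with excess risk at most $Cr^2$.

Write $\kappa=\kappa(r)\le c_0N$, $W=W_N(r)$ and $\rho_j=4^jr$. Sudakov's inequality gives $r\sqrt\kappa\le CW_N(8r)\le8CW$. Therefore
$$\sigma W\le r^2\sqrt N,\qquad\sigma\sqrt\kappa\le Cr\sqrt N,\qquad\sigma\min\{\rho_j,\Delta\}\sqrt{u/N}\le r\rho_j .\tag{3}$$
The last inequality follows from $r^2>\beta$, by considering each term in the minimum defining $\beta$.

### Step 1. A net

Let $\eta=\min\{r,C_1W/\sqrt N\}$ for a large absolute constant $C_1$. Let $V$ be a maximal $\eta$-separated subset of $F$. Choose $v\in V$ with $\|v-f^*\|\le\eta$. By (2) and (3), $\mathcal E(v)\le Cr^2$.

Every $T\subset V$ of diameter at most $2r$ has at most $e^N$ points. If $\eta=r$, this follows from $\kappa\le N$. Otherwise, Sudakov's inequality for $\lfloor e^N\rfloor$ points of $T$ would give $2W\ge W_N(2r)\ge cC_1W$, which is false for large $C_1$. Hence $w(T)\le2W$.

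A subset of $F$ of diameter at most $2\rho_j=8\rho_{j-1}$ is a union of at most $e^\kappa$ sets of diameter at most $2\rho_{j-1}$. By induction and (1), bounded subsets of $V$ are finite, and
$$w(T)\le2W+C\rho_j\sqrt\kappa\qquad\text{if }T\subset V,\ \operatorname{diam}T\le2\rho_j.\tag{4}$$

### Step 2. Crude localization

We find a data-dependent set $V'\subset V$ of diameter at most $CNr$ that contains $v$ with probability at least $1-\delta/2$. This step removes any dependence on the global size of $F$.

If $r\ge\Delta$, take $V'=V$. Otherwise $r^2>\beta$ forces $\sigma\le r\sqrt N$. Translate so that $0\in F$.

*Claim.* There is a subspace $E\subset H$ with $\dim E\le\kappa$ and $\operatorname{dist}(f,E)\le24Nr$ for all $f\in F$.

Let $k=\lfloor\kappa\rfloor+1$. A $k$-dimensional ball of radius $4r$ contains $4^k>e^\kappa$ points that are $r$-separated, so $F$ contains no such ball.

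Let $S\subset F$ be finite with $0\in S$. If $S$ has dimension at least $k$, take a $k$-simplex of maximal volume with vertices in $S$. The reciprocal of its inradius is the sum of the reciprocals of its heights. So some height is at most $4(k+1)r\le12Nr$. By maximality, all of $S$ lies within $12Nr$ of the affine hull of the corresponding facet. Since $0\in S$, it follows that $S$ lies within $24Nr$ of a linear subspace of dimension at most $k-1$. This conclusion is trivial if $S$ has dimension less than $k$.

Now let $S$ increase to a dense subset of $F$. Along a subsequence, orthonormal bases of these subspaces converge weakly. Let $E$ be the span of the limits. Weak lower semicontinuity of the norm proves the claim.

Put $p_0=L^{-8}/2$. The Paley–Zygmund inequality gives $\Pr(|h(X)|\ge\|h\|/(2L))\ge p_0$ for $h\in H$. For $h\in E$, these events form a class of VC dimension at most $C(\kappa+1)\le2Cc_0N$. If $c_0$ is small, the VC inequality shows that with probability $1-e^{-cN}$,
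$$\text{every }h\in E\text{ satisfies }|h(X_i)|\ge\|h\|/(2L)\text{ for at least }p_0N/2\text{ indices }i.\tag{5}$$

Fix a dense sequence in $E$. It contains a point $e^*$ with $\|e^*-f^*\|\le25Nr$, and hence $\|Y-e^*(X)\|_{L_2}\le26LNr$. Let $\tau=26LNr\sqrt{8/p_0}$. By the Chebyshev and Hoeffding inequalities, with probability $1-e^{-cN}$, fewer than $p_0N/4$ of the residuals $|Y_i-e^*(X_i)|$ exceed $\tau$.

Let $\hat e$ be the first point of the sequence whose residuals have this property. Applying (5) to $\hat e-e^*$ gives $\|\hat e-e^*\|\le4L\tau$. So $V'=V\cap B(\hat e,CNr)$ contains $v$. The failure probability is at most $2e^{-cN}\le\delta/2$ for small $c_0$. If $V'$ is undefined or empty, the procedure outputs an arbitrary element of $F$.

### Step 3. A tournament

We use pairwise comparisons, in the tradition of Le Cam, Birgé and [LuM]. Fix $J\le C\log N$ such that $\rho_J$ exceeds the diameter bound of Step 2.

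For $0\le j\le J$, let $S_j$ be a maximal $\rho_j$-separated subset of $F$. For $z\in S_j$, put $T_{j,z}=V\cap B(z,2\rho_j)$. Let $\hat m^{j,z}$ be the statistics of Lemma 5 for this set, with $\xi_f=(Y-f(X))^2$ and
$$x=x_j=u+\kappa+2\log(2j+2).$$

For each unordered pair $f,f'\in V$ at distance at most $\rho_J$, take the least $j$ with $\|f-f'\|\le\rho_j$, and fix $z$ with $f,f'\in T_{j,z}$. Define $D(f,f')=\hat m^{j,z}_f-\hat m^{j,z}_{f'}$. The procedure outputs
$$\hat f\in\operatorname*{argmin}_{f\in V'}\ \max_{f'\in V'}D(f,f').$$

For each $j$, at most $e^\kappa$ of the sets $T_{j,z}$ contain $v$. Since $\sum_je^{\kappa-x_j}\le\delta/2$, the conclusion of Lemma 5 holds on all these sets with probability $1-\delta/2$.

On such a set $\|f-f^*\|\le5\rho_j$. Because $\xi_f-\xi_{f'}=(f-f')(f+f'-2Y)$, we may take $b=C(\sigma+\rho_j)$. By (4), (3) and $W\le r\sqrt{2N}$, the estimation error on the set is at most
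$$\frac{C(\sigma+\rho_j)}{\sqrt N}\Big(W+\rho_j\sqrt\kappa+\min\{\rho_j,\Delta\}\sqrt{x_j}\Big)\le Cr\rho_j\sqrt{j+1}+C\rho_j^2\sqrt{x_J/N}.$$
The ratio $x_J/N$ tends to $0$ with $c_0$, uniformly in $N\ge1/c_0$. For small $c_0$, the error is therefore at most $\rho_j^2/(64L^2)+Cr^2$.

If the pair $\{f,v\}$ has level $j$, then $\rho_j\le\max\{r,4\|f-v\|\}$. By (2), $\rho_j^2\le32L^2\mathcal E(f)+33r^2$. Thus, with probability at least $1-\delta$, we have $v\in V'$ and
$$|D(f,v)-\mathcal E(f)+\mathcal E(v)|\le\tfrac12\mathcal E(f)+Cr^2\qquad(f\in V').$$
Since $D$ is antisymmetric and $\mathcal E(v)\le Cr^2$, this gives $\max_{f'\in V'}D(v,f')\le Cr^2$. Hence $D(\hat f,v)\le Cr^2$, and the same display yields $\mathcal E(\hat f)\le Cr^2$. ∎

## 5. The lower bounds

All laws in this section have $X\sim\mu$, and the arguments apply to both models.

### 5.1. The noiseless term

Exact measurements can carry arbitrarily much information. A self-similar prior makes its own fine scales act as noise. The entropy computation below is a version of the projection-entropy formula for self-similar measures [FH].

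**Proposition 6.** In a normed space, let $T$ be finite and $r$-separated, with $\operatorname{diam}T\le8r$ and $\log|T|\ge6N$. There is a random element $f$ of $\operatorname{conv}T$ such that, for every linear map $\Gamma:\operatorname{span}T\to\mathbb R^N$ and every measurable decoder $\varphi$,
$$\Pr\big(\|\varphi(\Gamma f)-f\|<r/4\big)\le\log2<0.7 .$$

*Proof.* Let $t_0,t_1,\dots$ be independent and uniform on $T$, and put
$$f=\tfrac{31}{32}\sum_{j\ge0}32^{-j}t_j=\tfrac{31}{32}t_0+\tfrac1{32}f'.$$
Here $f'$ has the law of $f$ and is independent of $t_0$.

Let $g$ be an independent standard Gaussian vector in $\mathbb R^N$. Put $Z=\Gamma f$, $Z_j=Z+32^{-j}g$ and $a_j=I(Z;Z_j)$. Given $t_0$, observing $Z_j$ is equivalent to observing $\Gamma f'+32^{-(j-1)}g$. So the chain rule gives
$$a_j=I(t_0;Z_j)+a_{j-1}.$$
The Gaussian channel bound gives $a_j\le\frac N2\log(1+32^{2j}\mathbb E|Z|^2)\le jN\log32+O(1)$ as $j\to\infty$. Hence $\liminf_jI(t_0;Z_j)\le N\log32$. Mutual information is lower semicontinuous under weak convergence, so $I(t_0;Z)\le N\log32$.

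We have $\|f-t_0\|\le r/4$. If $\|\varphi(Z)-f\|<r/4$, then $t_0$ is the unique point of $T$ nearest to $\varphi(Z)$. By Fano's inequality, this has probability at most $(N\log32+\log2)/(6N)\le\log2$. ∎

For $r<q(6N)$, such a set $T$ exists in $F$. Apply the proposition to the targets $Y=f(X)$, conditionally on the design and on the procedure's randomness. These targets are admissible for every $\sigma$, and $\mathcal E(\hat f)=\|\hat f-f\|^2$. Therefore
$$\mathcal M\ge q(6N)^2/16 .$$

*Proof of Corollary 4.* Let $k=\lceil25n/\log(m/n)\rceil\le n$. There are at least $(m/4k)^{k/2}\ge e^{6n}$ subsets of $\{1,\dots,m\}$ of size $k$ whose pairwise intersections have size less than $k/2$ [FR, Lemma 10.12]. Their indicator vectors, multiplied by $k^{-1/p}$, lie in the unit ball of $\ell_p^m$. In $\ell_q^m$ they are $r$-separated and have diameter at most $2r$, where $r=k^{1/q-1/p}$. Proposition 6 gives $e(n)\ge0.3\,r/4$. ∎

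### 5.2. The confidence term

From now on $\sigma>0$, and we translate so that $0\in F$. For $\theta\in H$, let $P_\theta$ be the law of $(X,Y)$ with $Y=\theta(X)+\sigma\zeta/4$, where $\zeta$ is an independent standard Gaussian variable. Then $f^*$ is the projection of $\theta$ onto $F$. The law $P_\theta$ is admissible whenever $\operatorname{dist}(\theta,F)\le\sigma/(2L)$, and
$$\mathrm{KL}(P_\theta^N\,\|\,P_{\theta'}^N)=8N\|\theta-\theta'\|^2/\sigma^2.\tag{6}$$
The excess risk under $P_\theta$ is $\mathcal E_\theta(f)=\Phi(\theta)-R(\theta,f)$, where
$$R(\theta,f)=2\langle\theta,f\rangle-\|f\|^2,\qquad\Phi(\theta)=\max_{f\in F}R(\theta,f).$$

Put $\tau=\sigma\sqrt{u/N}/(10L)$ and $b=\min\{\tau,\Delta/4\}$. After a translation, $F$ contains $[-be,be]$ for some unit vector $e$. For every $f\in F$,
$$\mathcal E_{\tau e}(f)+\mathcal E_{-\tau e}(f)\ge\Phi(\tau e)+\Phi(-\tau e)\ge2\tau b.$$
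A procedure with accuracy less than $\tau b$ would therefore test $P_{\tau e}^N$ against $P_{-\tau e}^N$ with both errors at most $\delta$. This requires relative entropy at least $(1-2\delta)\log\frac{1-\delta}\delta>u/3$, whereas (6) gives at most $0.32u$. Hence
$$\mathcal M\ge\tau b\ge c\beta.\tag{7}$$

### 5.3. The Gaussian term

This is the main step. We use a good procedure to turn a near-maximizer of the Gaussian process into another one that carries about half as much information about the process. We then iterate.

For a standard Gaussian vector $g$ and a jointly distributed random variable $t$, write
$$m(t)=\mathbb E[g\mid t],\qquad K(t)=\mathrm{KL}\big(\mathrm{Law}(g\mid t)\,\|\,\mathrm{Law}(g)\big).$$
Then
$$I(g;t)=\mathbb EK(t),\qquad\|m(t)\|^2\le2K(t).\tag{8}$$
The inequality follows from the Donsker–Varadhan formula applied to linear functions. For earlier uses of information to control Gaussian maxima, see [RZ, Li].

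**Proposition 7.** Let $\varepsilon>\mathcal M$ and $\lambda=\sigma/(8L\sqrt N)$. Let $0\in T\subset F$ with $|T|\le e^N$, and let $g$ be standard Gaussian in $\operatorname{span}T$. For every $j\ge0$ there is a bounded $F$-valued random variable $t_j$ such that
$$I(g;t_j)\le2^{-j}N+2,\qquad\mathbb ER(\lambda g,t_j)\ge\lambda w(T)-(\operatorname{diam}T)^2-j\varepsilon .$$

*Proof.* We also maintain the bound $\|m(t_j)\|\le2\sqrt N$ almost surely.

Toss an independent fair coin. On heads, let $t_0$ maximize $\langle g,\cdot\rangle$ over $T$. On tails, let $t_0$ be uniform on $T$ and independent of $g$. Then $I(g;t_0)\le N$ and $\mathbb E\langle g,t_0\rangle=w(T)/2$, which proves the case $j=0$. Each value of $t_0$ has probability at least $1/(2|T|)$. So $K(t_0)\le\log(2|T|)\le2N$, and (8) gives $\|m(t_0)\|\le2\sqrt N$.

Fix a procedure $\hat f$ with accuracy $\varepsilon$ and confidence $1-\delta$. Given $t_j$, put $\theta=\lambda m(t_j)$. Since $\|\theta\|\le\sigma/(4L)$, the law $P_\theta$ is admissible. Draw a sample $Z$ from $P_\theta^N$, conditionally independently of $g$ given $t_j$, and include the procedure's random seed in $Z$. Let $B$ be the indicator of the event $\mathcal E_\theta(\hat f(Z))>\varepsilon$, and set
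$$t_{j+1}=\begin{cases}\hat f(Z),&B=0,\\ t_j,&B=1.\end{cases}$$
Given $t_j$, the triple $(Z,B,t_{j+1})$ is independent of $g$. Hence $m(t_{j+1})=\mathbb E[m(t_j)\mid t_{j+1}]$, and the norm bound persists.

In both cases $R(\theta,t_{j+1})\ge R(\theta,t_j)-\varepsilon$. In particular $t_{j+1}$ is bounded. By conditional independence, $\theta$ may be replaced by $\lambda g$ when taking expectations. This gives
$$\mathbb ER(\lambda g,t_{j+1})\ge\mathbb ER(\lambda g,t_j)-\varepsilon.$$

It remains to bound $I_{j+1}$, where $I_j=I(g;t_j)$. Since $t_{j+1}$ is a function of $(Z,B,Bt_j)$,
$$I_{j+1}\le I(g;Z)+\log2+\Pr(B=1)\,I(g;t_j\mid Z,B=1).$$
By data processing, (6) and (8),
$$I(g;Z)\le I(t_j;Z)\le\mathbb E\,\mathrm{KL}(P_\theta^N\|P_0^N)\le16N\lambda^2\sigma^{-2}I_j\le I_j/4 .$$
The law of $g$ given $(t_j,Z,B)$ is $\mathrm{Law}(g\mid t_j)$. Conditional mutual information is at most the average relative entropy with respect to any fixed reference law. So the last term is at most $\mathbb E[B\,K(t_j)]$. This is at most $I_j/4$, because $\Pr(B=1\mid t_j)\le\delta\le1/4$.

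Thus $I_{j+1}\le I_j/2+\log2$, which completes the induction. ∎

*Completion of the proof of Theorem 1.* Let $s=s_N/2$. There is $T\subset F$ with $|T|\le e^N$, $\operatorname{diam}T\le s$ and $\sigma w(T)\ge s^2\sqrt N$. Translate so that $0\in T$, and apply Proposition 7 to $\alpha T$, where $\alpha=1/(16L)$. We obtain
$$\mathbb ER(\lambda g,t_j)\ge\alpha^2s^2-j\varepsilon.$$
On the other hand, (8) gives
$$\mathbb ER(\lambda g,t_j)=\mathbb E\big[2\lambda\langle m(t_j),t_j\rangle-\|t_j\|^2\big]\le\min\big\{2\lambda^2I_j,\ 2\lambda\Delta\sqrt{2I_j}\big\}.$$
If $2^j\le N$, the right side is at most $2^{-j}\sigma^2$. If $2^j>N$, then $I_j\le3$, and the right side is at most $6\min\{\lambda^2,\lambda\Delta\}\le C\varepsilon$ by (7).

Take the least $j$ with $2^j>\min\{N,2\sigma^2/(\alpha s)^2\}$. In either case $\alpha^2s^2/2\le(j+C)\varepsilon$. Since $j+C\le C'\log(2+\min\{N,\sigma/s_N\})$, letting $\varepsilon\downarrow\mathcal M$ gives the middle term of the lower bound. The other two terms were proved in Sections 5.1 and 5.2. ∎

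## 6. Proof of Theorem 2

To reach $s_N^*$ for non-symmetric classes, we compare localization in $F-F$ with localization in $F$. Let $\omega(s)=\sup\{w(T):T\subset F,\ \operatorname{diam}T\le s\}$. As before, $\omega(s)/s$ is non-increasing.

**Lemma 8.** For every convex $F$, we have $\psi(s)\le C\omega(s)$ with an absolute constant $C$.

*Proof.* Widths are defined through finite subsets, so we may assume that $F$ is a polytope. Let $S$ and $S'$ be maximal $s$-separated and $8s$-separated subsets of $F$. Let $M$ be the largest size of an $s$-separated subset of $F$ of diameter at most $16s$. Then $|S|\le M|S'|$, and Sudakov's inequality gives $s\sqrt{\log M}\le C\omega(s)$.

For $z\in S$, put $F_z=F\cap B(z,2s)$ and $U_z=2(F_z-F_z)$. Let $f,f'\in F$ with $\|f-f'\|\le s$. The points $(f+x)/2$, $x\in S'$, are $4s$-separated, so their nearest points in $S$ are distinct. If $z$ is the point corresponding to $x$, then $(f+x)/2$ and $(f'+x)/2$ both lie in $F_z$. Thus $f-f'\in U_z$ for at least a fraction $1/M$ of the points $z\in S$.

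Draw $z_1,\dots,z_M$ uniformly from $S$, independently of each other and of $G$. With conditional probability at least $1/2$, the maximizer defining $\psi(s)$ lies in $\bigcup_iU_{z_i}$. This union always contains $0$. Hence, by (1),
$$\psi(s)/2\le4\omega(4s)+Cs\sqrt{\log M}\le C\omega(s).\qquad∎$$

### Part (a)

Suppose first that $d\le N$, and let $s=s_N^*/2$. By Lemma 8, after a translation there is a set $T$ with $0\in T\subset F\cap B(0,s)$ and $\sigma w(T)\ge cs^2\sqrt N$.

We use a Gaussian prior; compare [YY] for the linear problem. Let $g$ be standard Gaussian in $H$. Put $\theta=\lambda g$ with $\lambda=a\sigma/\sqrt N$, where $a=a(L)\le1/(20L)$ is small. Considering $\alpha T$ for a small constant $\alpha$ shows that
$$\phi:=\mathbb E\Phi(\lambda g)\ge c\,s^2 .$$
If $\phi\le1600\min\{\lambda^2,\lambda\Delta\}$, the claim follows from (7). Otherwise, draw the data from $P_\theta^N$ and let $\bar\theta$ be the posterior mean. We record four facts.

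1. With probability at least $0.99$, $\|g\|\le10\sqrt N$, so $P_\theta$ is admissible.

2. With probability at least $0.99$, $\Phi(\theta)\ge\phi/2$. Indeed, $\nabla\Phi=2\Pi$, where $\Pi$ is the projection onto $F$, and $\|\Pi x\|^2\le\min\{\Phi(x),\Delta^2\}$. The Gaussian Poincaré inequality gives $\operatorname{Var}\Phi(\theta)\le4\lambda^2\min\{\phi,\Delta^2\}$. Apply Chebyshev's inequality.

3. With probability at least $0.98$, $\Phi(\bar\theta)\le\phi/4$. Let $x_i\in H$ represent evaluation at $X_i$, and put $A=16a^2N^{-1}\sum_ix_i\otimes x_i$. For each unit vector $e$, we have $\mathbb E\exp(\sum_i\langle x_i,e\rangle^2/L^2)\le2^N$. For small $a$, a union bound over a $1/2$-net of size $5^d$ gives $\|A\|_{\rm op}\le400^{-2}$ with probability $0.99$. Given such a design, $\bar\theta$ is centered Gaussian with covariance $\lambda^2A(\mathrm{Id}+A)^{-1}\preceq(\lambda/400)^2\mathrm{Id}$. The function $\Phi$ is convex and nonnegative, with $\Phi(0)=0$. So the conditional mean of $\Phi(\bar\theta)$ is at most $\phi/400$. Apply Markov's inequality.

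4. For any procedure, $\langle\theta-\bar\theta,\hat f\rangle\le0$ with probability at least $1/2$, since the posterior is symmetric about $\bar\theta$. On this event $R(\theta,\hat f)\le\Phi(\bar\theta)$.

Thus, with probability at least $0.46$, the law is admissible and $\mathcal E_\theta(\hat f)\ge\phi/4$. Hence $\mathcal M\ge c(s_N^*)^2$.

If $d>N$, use $\mathcal M_N\ge\mathcal M_d$ and $s_d^*\ge\sqrt{N/d}\,s_N^*$. The latter follows from the monotonicity of $\psi(s)/s$.

Finally, a volume argument gives $\kappa(r)\le d\log17$ for all $r$. If $d/N$ is small, then $q(cN)=0$. The two-sided estimate now follows from Theorem 1 and $s_N\le s_N^*$. ∎

### Part (b)

We have $q(cN)\le CN^{-1/p}$ and $\beta\le C/N$. Dudley's bound gives
$$W_N(s)\le C\int_0^s\min\{\sqrt N,\epsilon^{-p/2}\}\,d\epsilon\le\begin{cases}Cs^{1-p/2},&p<2,\\ CN^{1/2-1/p},&p>2.\end{cases}$$
Theorem 1 now yields both upper bounds.

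For large $k$, the class is covered by $e^k$ balls of radius $Ck^{-1/p}$. It also contains $e^{2k}$ points that are $ck^{-1/p}$-separated. By the pigeonhole principle, it contains a set $T_k$ of $\lfloor e^k\rfloor$ points whose separation and diameter are both of order $k^{-1/p}$.

For $p<2$, apply Fano's inequality and (6) to $\{P_\theta:\theta\in T_k\}$ with $k=CN^{p/(p+2)}$. This is the classical argument [YB].

For $p>2$, translate so that $0\in T_N$ and apply Proposition 7. By Sudakov's inequality, for large $N$,
$$\mathbb ER(\lambda g,t_j)\ge cN^{-1/p}-j\varepsilon.$$
Put $k=2^{-j}N+2$. Let $\pi$ be a nearest-point map onto a maximal $k^{-1/p}$-separated set $V\subset F$. By (8) and Dudley's bound,
$$\mathbb E\langle g,t_j\rangle\le w(V)+\mathbb E\langle m(t_j),t_j-\pi t_j\rangle\le Ck^{1/2-1/p}.$$
Choose a large constant $j$. For all large $N$, we then have $2\lambda Ck^{1/2-1/p}\le cN^{-1/p}/2$. Hence $\varepsilon\ge cN^{-1/p}/(2j)$. ∎

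## 7. Proof of Theorem 3

We construct a tree in which each level contributes equally to the Gaussian width, but a strong signal at one level reveals the path above it.

**The class.** Put $n=\lfloor N/3\rfloor$ and $k_j=(Am^4)^j\lceil\log N\rceil$. Here $A$ is a large absolute integer, and $m$ is the largest integer with $k_m\le n$. Then $m\asymp\log N/\log\log N$.

Build a rooted tree of depth $m$. A node $v$ at depth $j-1$ owns its own block of $k_j$ coordinates. It has one child $v\epsilon$ for each $\epsilon\in\{\pm1\}^{k_j}$. Set $t_{\rm root}=0$ and $t_{v\epsilon}=t_v+\epsilon/k_j$, where $\epsilon$ is placed in the block of $v$. Let $T$ be the set of all the vectors $t_v$.

There are at most $e^{k_j}$ nodes of depth at most $j$, so $|T|\le e^N$. Also $\|t_v\|^2\le2/k_1$. Choosing signs greedily down the tree gives $w(T)\ge m\sqrt{2/\pi}$.

Let $X$ be standard Gaussian, and let $F$ consist of the linear functionals indexed by $N^{-1/2}\operatorname{conv}T$. Then $\Delta\le N^{-1/2}$ and $s_N^2\ge cm/N$. It remains to prove $\mathcal M\le C/N$.

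**Reduction.** An admissible target satisfies $\|Y\|_{\psi_2}\le2$. So $\vartheta=\sqrt n\,\mathbb E[YX]$ satisfies $\|\vartheta\|^2\le4n$. For $t\in T$,
$$\mathcal E(N^{-1/2}t)\le\frac{2}{\sqrt{nN}}\Big(\max_{t'\in T}\langle\vartheta,t'\rangle-\langle\vartheta,t\rangle\Big)+\frac1N .$$
It therefore suffices to maximize $\langle\vartheta,\cdot\rangle$ over $T$ within an additive constant.

**A short list.** Split off three batches of size $n$. From the first two, form independent copies $y,y'$ of $n^{-1/2}\sum_iY_iX_i$. They have mean $\vartheta$ and covariance at most $C\,\mathrm{Id}$. By Bernstein's inequality, for unit vectors $e$ and $1\le k\le n$,
$$\Pr\big(\langle y'-\vartheta,e\rangle>C_2\sqrt k\big)\le e^{-2k}.$$
Let $y_v,y'_v,\vartheta_v$ denote restrictions to the block of $v$. Put a node $v$ of depth $j-1$ on the list if
$$\langle y'_v,y_v\rangle>(C_2+1)\sqrt{k_{j-1}}\,\|y_v\|.$$
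Conditioning on $y$ shows that a node with $\|\vartheta_v\|\le1$ is listed with probability at most $e^{-2k_{j-1}}$. So no such node is listed, except with probability $\sum_je^{-k_{j-1}}\le2/N$. In that case the list has at most $4n$ nodes.

Let $T'$ consist of $0$ and the vectors of all children of listed nodes. The children of one node form a set of width at most $1$. By (1),
$$w(T')\le1+C\sqrt{\log(4n+1)/k_1}\le C.$$

**The list yields a near-maximizer.** Fix a maximizer in $T$. Call a strict ancestor $v$ at depth $j-1$ *heavy* if $\|\vartheta_v\|\ge\sqrt{k_j}/m$. The edge leaving any other ancestor contributes at most $1/m$ to the objective. If no ancestor is heavy, then $0$ is optimal within $1$. Otherwise, a child of the deepest heavy ancestor $v$ is optimal within $1$.

For this fixed node $v$, Chebyshev's inequality gives, with probability at least $0.9$,
$$\|y_v\|\le Cm\|\vartheta_v\|,\qquad\langle y_v,\vartheta_v\rangle\ge\tfrac12\|\vartheta_v\|^2,\qquad\langle y'_v-\vartheta_v,y_v\rangle\ge-C\|y_v\|.$$
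The second inequality uses $\|\vartheta_v\|\ge\sqrt A$. On this event,
$$\frac{\langle y'_v,y_v\rangle}{\|y_v\|}\ge\frac{c\sqrt{k_j}}{m^2}-C=c\sqrt{Ak_{j-1}}-C,$$
so $v$ is listed if $A$ is large.

Finally, apply Lemma 5 to the third batch, with the set $T'$, the functions $\xi_t=Y\langle X,t\rangle$ and $x=3$. A maximizer of $\hat m_t$ maximizes $\langle\vartheta,\cdot\rangle$ over $T'$, and hence over $T$, within an additive constant. The total failure probability is at most $2/N+0.1+e^{-3}<1/4$. ∎
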